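\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amsthm,amssymb,hyperref}
\usepackage[shortlabels]{enumitem}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem*{thmnonumber}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{nothing}[subsection]{}
\newtheorem{example}[subsection]{Example}
\newtheorem{question}[subsection]{Question}
\newtheorem{assumption}[subsection]{Assumption}
\newtheorem{remark}[subsection]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\Integ}{\mathbb{Z}}
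\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Rat}{\mathbb{Q}}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\fr}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Rationality of weighted Fermat threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for all exponents, whether the weighted projective threefold $X_0^{a_0}+\dots+X_4^{a_4}=0$ is rational. After a standard normalization of the exponents, it is rational if and only if the exponents split into two mutually coprime groups or two of them equal $2$. In every other case it is not even ruled. The same criterion decides the rationality of a general hypersurface in a well-formed $\PPP(w_0,\dots,w_4)$ whose degree is divisible by all the weights. As an application, if $a,b,c,e\ge2$, then the affine threefold $x^a+y^b+z^c+t^e=1$ is rational only when two of its exponents equal $2$.
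\end{abstract}

\section{Introduction}

A smooth complex hypersurface of degree $d$ in $\PPP^4$ is rational exactly when $d\le 2$. The geometric genus accounts for the degrees $d\ge5$. The two remaining degrees are the theorems of Clemens--Griffiths \cite{CG} and Iskovskikh--Manin \cite{IM}. Once weights are allowed, the geometric genus leaves infinitely many families undecided. We treat all families whose degree is divisible by the weights, with a single argument.

\medskip

Each such family contains a Fermat member. Consider the Pham-Brieskorn ring
$$
B_{a_0,\dots,a_n}=\Comp[X_0,\dots,X_n]/( X_0^{a_0}+\dots+X_n^{a_n}),
$$
graded by $\deg X_i=\lcm(a_0,\dots,a_n)/a_i$. Answering a question of Gurjar, Chitayat \cite{Chi23} found all rational surfaces $\Proj B_{a_0,\dots,a_3}$. More generally, he proved that a well-formed quasismooth surface in $\PPP(w_0,\dots,w_3)$, of degree divisible by the weights, is rational if and only if its geometric genus is zero. We answer the corresponding question one dimension higher, where that criterion fails.

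\begin{question}\label{mainQ}
For which $5$-tuples $(a_0,\dots,a_4)$ is the threefold $\Proj B_{a_0,\dots,a_4}$ rational?
\end{question}

The survey \cite{Chi26} asks which well-formed quasismooth Fano hypersurfaces of dimension at least $3$ are rational (Problem 11.21). With a view to Question \ref{mainQ}, its Section 12 lists the Fano threefolds of Pham-Brieskorn type. After the easy cases are discarded, there remain $6$ infinite families and $232$ sporadic tuples. There are also infinitely many rationally connected cases that are not Fano.

Question \ref{mainQ} reduces to tuples of \emph{cotype $0$}, meaning that each $a_i$ divides the least common multiple of the others (see \ref{reduction}). It is therefore answered by the following, which is Theorem \ref{PBTHM}.

\begin{thmnonumber}
Let $(a_0,\dots,a_4)$ have cotype $0$. Then $\Proj B_{a_0,\dots,a_4}$ is rational if and only if one of the following holds:
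\begin{enumerate}[\rm(i)]
\item there is a partition $\{0,\dots,4\}=J\sqcup J'$ into nonempty sets such that $\gcd(a_i,a_j)=1$ for all $i\in J$ and $j\in J'$;
\item at least two of the $a_i$ equal $2$.
\end{enumerate}
Otherwise $\Proj B_{a_0,\dots,a_4}$ is not ruled.
\end{thmnonumber}

The Fermat member also governs the general member of its family. The next statement is part of Theorem \ref{main}.

\begin{thmnonumber}
Let $\PPP(w_0,\dots,w_4)$ be well-formed, let $d\in\Nat^+$ be divisible by every $w_i$, and put $a_i=d/w_i$. If {\rm(i)} or {\rm(ii)} holds, then every quasismooth hypersurface of degree $d$ is rational. Otherwise a general hypersurface of degree $d$ is not ruled.
\end{thmnonumber}

Earlier work on weighted threefolds concentrates on the finitely many Fano families with terminal singularities. Those of index one are birationally rigid \cite{CPR,CP}, and Okada \cite{Oka} decided rationality for the very general member of each terminal family; see also \cite{Pro24}. Esser \cite{Ess} gave rationality constructions in arbitrary dimension. The theorems above make no assumption on the canonical class and allow non-terminal and non-isolated singularities. The constructions in cases (i) and (ii) are elementary and essentially known. What is new is that there are no other rational cases.

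We use the Clemens--Griffiths criterion. The idea of using automorphisms to show that an intermediate Jacobian is not a Jacobian has been applied to individual threefolds by Beauville \cite{Bea12}, Zarhin \cite{Zar}, Prokhorov \cite{Pro16} and Farb \cite{Far}. Zarhin's comparison of eigenvalue multiplicities is closest to ours. In our situation the available group $G$ is abelian, and a priori its characters could be spread over many unrelated curves. We exclude this by showing that the main part of the integral cohomology of a resolution is a cyclic $\Integ[G]$-module. The Chevalley--Weil formula then turns rationality into a system of identities between fractional parts, which we call a \emph{curve datum}. The proof is completed by the following arithmetic statement.

\begin{theoremA}
A $5$-tuple of cotype $0$ satisfying neither {\rm(i)} nor {\rm(ii)} admits no curve datum.
\end{theoremA}

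As applications we classify the rational Milnor fibres $x^a+y^b+z^c+t^e=1$ (Corollary \ref{milnor}), and exhibit rationally connected, irrational weighted hypersurfaces with ample canonical divisor (Example \ref{ample}).

\section*{Notation}

\begin{itemize}
\item All varieties are over $\Comp$. A threefold is \emph{ruled} if it is birational to $Z\times\PPP^1$ for some surface $Z$. \emph{General} means outside a proper Zariski closed subset.
\item The space $\PPP(w_0,\dots,w_n)$ is \emph{well-formed} if any $n$ of the weights have greatest common divisor $1$. The hypersurface $X_f$ defined by a weighted homogeneous polynomial $f$ is \emph{quasismooth} if the affine scheme $f=0$ is smooth outside the origin.
\item For $x\in\Rat/\Integ$, we write $\fr{x}$ for its representative in $[0,1)$.
\item The cardinality of a set $J$ is $\#J$, and $I=\{0,1,2,3,4\}$.
\item Characters of finite abelian groups are written additively, with values in $\Rat/\Integ$.
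\end{itemize}

\section{A Theorem on Fractional Parts}

This section explains the terms in Theorem A. Its proof is postponed to Section \ref{Sec:proofA}.

\begin{nothing}\label{defM}
Let $a=(a_0,\dots,a_4)\in(\Nat^+)^5$ and put $g_{ij}=\gcd(a_i,a_j)$. Following Brieskorn \cite{Bri}, let $\Gamma(a)$ be the graph on $I$ in which $i\ne j$ are adjacent when $g_{ij}>1$. Condition (i) of the introduction says that $\Gamma(a)$ is disconnected. Define
$$
M=\Big\{\chi\in(\Rat/\Integ)^5 \ \Big|\ a_i\chi_i=0\text{ for all }i,\ \ \sum_i\chi_i=0\Big\},\qquad |\chi|=\sum_i\fr{\chi_i}\in\Nat .
$$
The \emph{support} of $\chi$ is $\{i\mid\chi_i\ne0\}$. It never has exactly one element. For $J\subseteq I$, let $M_J$ be the subgroup of elements with support contained in $J$, and let $\Omega_J$ be the set of elements with support equal to $J$. Put $\Omega=\Omega_I$. The group $M_{ij}=M_{\{i,j\}}$ is cyclic of order $g_{ij}$.
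\end{nothing}

\begin{definition}\label{datum}
Consider a subgroup $N\subseteq M$, an element $\epsilon\in M$ of $2$-power order (possibly $0$) with $2\epsilon\in N$, and homomorphisms $h_1,\dots,h_r:N\to\Rat/\Integ$ such that $\sum_kh_k=0$ and $h_k(2\epsilon)=0$ for all $k$. For $\chi$ in the coset $D=\epsilon+N$, put
$$
\ell_k(\chi)=h_k(\chi-\epsilon),\qquad \rho(\chi)=\sum_{k=1}^r\fr{\ell_k(\chi)}\in\Nat .
$$
These objects form a \emph{curve datum} for $a$ if
\begin{enumerate}[\rm(D1)]
\item $\Omega\subseteq D$, and $\rho(\chi)=|\chi|-1$ for all $\chi\in\Omega$;
\item $\rho(\chi)\le1$ for every $\chi\in D$ such that $|\chi|=1$ or the support of $\chi$ has even cardinality.
\end{enumerate}
\end{definition}

\begin{theoremA}
Suppose that $a\in(\Nat^+)^5$ has cotype $0$, that $\Gamma(a)$ is connected, and that at most one $a_i$ equals $2$. Then $\Omega\ne\emptyset$, and there is no curve datum for $a$.
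\end{theoremA}

\begin{remark}
In the application, the $h_k$ are the local monodromies of an abelian cover of $\PPP^1$, and $\epsilon$ is the sign in the Torelli theorem. Comparisons between sums of fractional parts also underlie the study of isogenies between factors of Fermat Jacobians \cite{KR}. We use no results from that theory.
\end{remark}

\section{Rationality of Weighted Threefolds}

\begin{nothing}\label{setting}
Throughout this section $\PPP=\PPP(w_0,\dots,w_4)$ is well-formed, $d\in\Nat^+$ is divisible by every $w_i$, and $a_i=d/w_i$. Well-formedness says that any four of the $a_i$ have least common multiple $d$, so $a$ has cotype $0$. Hypersurfaces of degree $d$ are Cartier divisors, and the quasismooth ones are irreducible. We write $X=\Proj B_{a_0,\dots,a_4}\subset\PPP$ for the Fermat member.
\end{nothing}

We begin with the rational cases. The first construction extends the one in \cite{Chi23}, which goes back to Artebani.

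\begin{proposition}\label{rational}
Suppose that $\Gamma(a)$ is disconnected or that two of the $a_i$ equal $2$. Then every quasismooth $X_f\subset\PPP$ of degree $d$ is rational.
\end{proposition}

\begin{proof}
If $f$ has a linear term, then $X_f$ is a weighted projective space. So assume that it has none. Then $f$ involves every variable, by quasismoothness at the coordinate points.

Suppose that $I=J\sqcup J'$, with both parts nonempty and no edge between them. Then $d=d'd''$, where $d'=\lcm(a_i\mid i\in J)$ and $d''=\lcm(a_j\mid j\in J')$ are coprime. The weights indexed by $J$ have greatest common divisor $d''$, and those indexed by $J'$ have greatest common divisor $d'$. If $d''x+d'y=d'd''$ with $x,y\in\Nat$, then $x=0$ or $y=0$. Hence $f=f_1+f_2$, where $f_1$ and $f_2$ are nonzero polynomials in the $J$-variables and the $J'$-variables respectively. Choose Laurent monomials $m_1$ and $m_2$ of degree $d$ in these two sets of variables. The lattice of Laurent monomials of degree $0$ is the direct sum of the corresponding lattices for $J$ and $J'$ and the group generated by $z=m_1/m_2$. On the torus of $\PPP$, the equation of $X_f$ is
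$$
z\cdot(f_1/m_1)+f_2/m_2=0 .
$$
It expresses $z$ rationally in the other torus coordinates, so $X_f$ is rational.

Suppose that $a_0=a_1=2$. After a linear change of $X_0$ and $X_1$, the monomial $X_0^2$ does not occur in $f$. Then $f=X_0f_1+f_2$ with $f_1,f_2\in\Comp[X_1,\dots,X_4]$ and $f_1\neq0$. Solving for $X_0/X_1$ shows that $X_f$ is birational to $\PPP(w_1,\dots,w_4)$.
\end{proof}

\begin{nothing}\label{CGfacts}
Let $Y$ be a smooth projective threefold with $b_1(Y)=0$. We say that $Y$ \emph{satisfies} (CG) if $h^{3,0}(Y)=0$ and the principally polarized intermediate Jacobian of $Y$ is a product, possibly empty, of Jacobians of curves. In that case $H^3(Y,\Integ)/\text{torsion}$ is an orthogonal direct sum of polarized Hodge structures $H^1(C,\Integ)(-1)$, for smooth connected curves $C$ of positive genus. We use three standard facts.
\begin{enumerate}[\rm(a)]
\item These summands are uniquely determined \cite[Section 3]{CG}. In particular $\Aut(Y)$ permutes them.
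\item Property (CG) is birationally invariant \cite[Section 3]{CG}. It holds if $Y$ is ruled, because a smooth projective surface $Z$ with $b_1(Z)=0$ has $b_3(Z\times\PPP^1)=0$.
\item In a smooth projective family, the fibres satisfying (CG) lie over a Zariski closed subset of the base. Indeed, products of Jacobians form a closed subset of the moduli space of principally polarized abelian varieties \cite{Hoy}, and the period map is algebraic \cite{Bor}; compare \cite[Section 5]{Bea77}.
\end{enumerate}
\end{nothing}

\begin{nothing}\label{resolution}
Fix a projective toric resolution $\pi:\widetilde\PPP\to\PPP$ that is an isomorphism over the smooth locus. Let $Y\subset\widetilde\PPP$ be the pullback of the Cartier divisor $X$. The intersection of $X$ with each torus orbit is empty or a smooth divisor, and each orbit of $\widetilde\PPP$ maps smoothly onto an orbit of $\PPP$. So $Y$ is smooth. It is connected because the fibres of $\pi$ are, and $\pi:Y\to X$ is a resolution.

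For each subset $T\subset I$ with three elements, let $C_T\subset X$ be the smooth irreducible curve on which the two coordinates outside $T$ vanish. Put
$$
S=\bigcup_TC_T,\qquad E=\pi^{-1}(S),\qquad U=X\setminus S\cong Y\setminus E .
$$
The group $\widetilde G=\mu_{a_0}\times\dots\times\mu_{a_4}$ acts diagonally on all these spaces through $G=\widetilde G/\mu_d$, where $\mu_d$ is embedded by the weights. We identify the character group of $G$ with $M$, letting $\chi$ correspond to $\zeta\mapsto\prod\zeta_i^{a_i\fr{\chi_i}}$.

The varieties $X$ and $C_T$ are quotients of the ordinary Fermat threefold and Fermat curve of degree $d$ by products of the groups $\mu_{w_i}$. Taking invariants in the cohomology of Fermat varieties \cite[Theorem I]{Shi} gives the following.
\begin{enumerate}[\rm(a)]
\item The characters occurring in $H^3(X,\Comp)$ are the $\chi\in\Omega$. Each occurs once, with Hodge type $(4-|\chi|,|\chi|-1)$.
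\item The characters occurring in $H^1(C_T,\Comp)$ are the $\chi\in\Omega_T$. Each occurs once, with Hodge type $(2-|\chi|,|\chi|-1)$.
\end{enumerate}
\end{nothing}

\begin{lemma}\label{exceptional}
Let $E_1,\dots,E_m$ be the prime divisors of $Y$ whose images $C_t=\pi(E_t)$ are curves. Then restriction to the $E_t$, followed by integration along the fibres, is an isomorphism
$$
H^3(E,\Integ)\cong\bigoplus_{t=1}^m H^1(C_t,\Integ).
$$
In particular $H^3(E,\Integ)$ is torsion free.
\end{lemma}

\begin{proof}
Let $\PPP_T\subset\PPP$ be the open set where the coordinates in $T$ are nonzero. It is the product of a two-dimensional orbit $O_T$ and an affine toric surface, and $\pi^{-1}(\PPP_T)$ is the product of $O_T$ and a toric resolution of that surface. So over $C_T\cap O_T$ the space $E$ is a trivial bundle. Its fibre is a chain of $m_T$ rational curves, or a point if $m_T=0$. The components of the chain correspond to the $E_t$ with $C_t=C_T$. Evaluation on a general fibre of each $E_t\to C_t$ defines a map of sheaves on $S$,
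$$
\delta:R^2\pi_*\Integ_E\longrightarrow\bigoplus_t\Integ_{C_t},
$$
which is an isomorphism outside a finite set.

We claim that $\delta$ is surjective. It suffices to show that the degree map $\Pic(\widetilde\PPP)\to\bigoplus_T\Integ^{m_T}$ is surjective. Degrees on the chain identify $\Pic(\pi^{-1}\PPP_T)$ with $\Integ^{m_T}$. The quotient of this group by the classes of the exceptional divisors is $\Cl(\PPP_T)=\Integ/n_T$, where $n_T=\gcd(w_k\mid k\in T)$. The closures of these divisors do not meet $\pi^{-1}(\PPP_{T'})$ for $T'\ne T$. So the degree map has the same cokernel as
$$
\Cl(\PPP)=\Integ\longrightarrow\bigoplus_T\Integ/n_T .
$$
Two distinct triples involve at least four weights, so the $n_T$ are pairwise coprime. The claim follows from the Chinese remainder theorem.

Each fibre of $\pi$ is the fibre over the fixed point in a projective toric resolution of an affine toric variety. The Bia\l ynicki-Birula decomposition \cite{BB} for a generic contracting one-parameter subgroup paves it by affine spaces. Hence $R^q\pi_*\Integ_E=0$ for odd $q$. Since $S$ is a curve, the Leray spectral sequence gives $H^3(E,\Integ)=H^1(S,R^2\pi_*\Integ_E)$. Finally, $\delta$ is surjective and its kernel has finite support, so it induces an isomorphism on $H^1$.
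\end{proof}

\begin{proposition}\label{cyclic}
Let $\Lambda=H^3(Y,\Integ)/\text{\rm torsion}$. Let $\Lambda_0$ be the intersection of $\Lambda$ with the sum of the eigenspaces of the characters in $\Omega$.
\begin{enumerate}[\rm(a)]
\item Each $\chi\in\Omega$ occurs exactly once in $\Lambda\otimes\Comp$, with Hodge type $(4-|\chi|,|\chi|-1)$. Any other character $\chi$ that occurs has support of cardinality $3$, and its eigenspace has type $(3-|\chi|,|\chi|)$.
\item We have $b_1(Y)=0$, and $\Lambda_0$ is a cyclic $\Integ[G]$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the exact sequence $H^3(Y,E)\to H^3(Y)\to H^3(E)$. We have $H^3(Y,E)=H^3(X,S)$, and this group surjects onto $H^3(X)$. Moreover $\pi^*$ is injective on rational cohomology, because $X$ is a rational homology manifold. With Lemma \ref{exceptional}, we obtain a $G$-equivariant exact sequence of Hodge structures
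$$
0\to H^3(X,\Rat)\to H^3(Y,\Rat)\to\bigoplus_tH^1(C_t,\Rat)(-1).
$$
So (a) follows from \ref{resolution}. As $H^3(E,\Integ)$ is torsion free, it also follows that $\Lambda_0$ is exactly the image in $\Lambda$ of $H^3(Y,E;\Integ)=H^3_c(U,\Integ)\cong H_3(U,\Integ)$.

For (b) we use integral coefficients. Let $K\subset S^9$ be the link of $\sum X_i^{a_i}=0$, a $2$-connected $7$-manifold, and let $F$ be the Milnor fibre. By Pham's theorem \cite{Pha}, \cite[Section 9]{Mil}, the space $F$ is $\widetilde G$-equivariantly homotopy equivalent to the join of the sets $\mu_{a_i}$. So $H_3(F)=0$, and $H_4(F)$ is the tensor product of the augmentation ideals of the rings $\Integ[\mu_{a_i}]$, which is a cyclic $\Integ[\widetilde G]$-module. The Wang sequence, Alexander duality and Poincar\'e duality give an equivariant surjection
$$
H_4(F)\to H_4(S^9\setminus K)\cong H^4(K)\cong H_3(K).
$$
Thus $H_3(K)$ is cyclic.

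Let $K_U$ and $K_S$ be the preimages of $U$ and $S$ under $K\to K/S^1=X$. The set $K_S$ is a union of ten connected oriented $3$-manifolds meeting along circles, and $\widetilde G$ preserves each of them with its orientation. Therefore $H_q(K,K_U)\cong H^{7-q}(K_S)$ vanishes for $q\le3$ and has trivial $\widetilde G$-action for $q=4$. It follows that $H_1(K_U)=0$, and that $H_3(K_U)\to H_3(K)$ is surjective with a kernel on which $\widetilde G$ acts trivially.

Since $\PPP$ is well-formed, $K_U\to U$ is a principal circle bundle. Its Gysin sequence shows first that $H_1(U)=0$, whence $b_1(Y)=0$, and then that $H_3(K_U)\to H_3(U)$ is surjective. So $H_3(K_U)$ surjects onto $\Lambda_0$. As $\Lambda_0$ has no nonzero invariants, this surjection factors through the cyclic module $H_3(K)$.
\end{proof}

\begin{corollary}\label{linking}
Let $\Lambda=W\oplus W'$ be a decomposition of $\Integ[G]$-modules. If one element of $\Omega$ occurs in $W\otimes\Comp$, then all of them do.
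\end{corollary}

\begin{proof}
The projection onto $W$ preserves $\Lambda_0$. Since $\Lambda_0$ is cyclic, the projection acts on it as some $y\in\Integ[G]$. For $\chi\in\Omega$, let $y(\chi)$ be the algebraic integer by which $y$ acts on the $\chi$-eigenspace. It equals $1$ if $\chi$ occurs in $W\otimes\Comp$, and $0$ otherwise. If $\chi,\chi'\in\Omega$ differ by an element of $p$-power order, then $y(\chi)\equiv y(\chi')$ modulo any prime above $p$. So $y(\chi)=y(\chi')$.

It remains to connect any two elements of $\Omega$ by such steps. Let $p$ be an odd prime dividing $d$. The set $I_p=\{i\mid p\text{ divides }a_i\}$ has at least two elements, so there is an element $\xi^{(p)}\in M$ of order $p$ with support $I_p$. Replacing the $p$-primary component of an element of $\Omega$ by $\xi^{(p)}$ gives another element of $\Omega$. After this has been done for all odd $p$, any two elements differ only in their $2$-primary components.
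\end{proof}

\begin{proposition}\label{givesDatum}
If $\Omega\neq\emptyset$ and $Y$ satisfies {\rm(CG)}, then there is a curve datum for $a$.
\end{proposition}

\begin{proof}
By \ref{CGfacts}(a), the group $G$ permutes the summands $H^1(C,\Integ)(-1)$ of $\Lambda$. By Corollary \ref{linking}, there is one orbit of summands whose sum $W$ contains every character in $\Omega$. Choose a summand $H^1(C,\Integ)(-1)$ in this orbit and let $H\subseteq G$ be its stabilizer. Then $W$ is induced from $H$.

By the Torelli theorem, the automorphism group of the polarized Jacobian of $C$ is $\Aut(C)\times\{\pm1\}$ if $C$ is non-hyperelliptic of genus at least $3$. It is $\Aut(C)$ if $C$ is hyperelliptic of genus at least $2$, and it is the stabilizer of a point in $\Aut(C)$ if $C$ has genus $1$. In all cases there are homomorphisms $\phi:H\to\Aut(C)$ and $s:H\to\{\pm1\}$ such that $g\in H$ acts on $H^1(C)$ as $s(g)\phi(g)^*$. Extend $s$ to a character $\epsilon\in M$ of $2$-power order. Let $N\subseteq M$ be the group of characters trivial on $\ker\phi$, so that each element of $N$ induces a character of $\phi(H)$. The character $2\epsilon$ is trivial on $H$. By Frobenius reciprocity, only characters $\chi\in D=\epsilon+N$ occur in $W\otimes\Comp$. For these, the multiplicity of $\chi$ in $W^{1,2}$ is that of $\chi-\epsilon$ in $H^{0,1}(C)$. In particular $\Omega\subseteq D$.

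Let $g'$ be the genus of $C/\phi(H)$. The Chevalley--Weil formula \cite{CW} reads as follows. There are generators $\gamma_1,\dots,\gamma_r\in\phi(H)$ of the inertia groups at the branch points, with product $1$, such that a nontrivial character $\psi$ of $\phi(H)$ has multiplicity
$$
g'-1+\sum_k\fr{\psi(\gamma_k)}
$$
in $H^{0,1}(C)$. The trivial character has multiplicity $g'$. Define $h_k(\psi)=\psi(\gamma_k)$ for $\psi\in N$, and define $\ell_k$ and $\rho$ as in \ref{datum}.

Let $\chi\in\Omega$. It has multiplicity $1$ in $W\otimes\Comp$. So $\chi-\epsilon$ is nontrivial on $H$, and
$$
1=2g'-2+\#\{k\mid\ell_k(\chi)\ne0\}.
$$
The last term cannot equal $1$, since $\sum_k\ell_k(\chi)=0$. Hence $g'=0$, exactly three of the $\ell_k(\chi)$ are nonzero, and $\rho(\chi)\in\{1,2\}$. Also $|\chi|\in\{2,3\}$, because $h^{3,0}(Y)=0$.

Since $g'=0$, the multiplicity in $W^{1,2}$ of any $\chi\in D$ is $\max(\rho(\chi)-1,0)$. By Proposition \ref{cyclic}(a), an element $\chi\in\Omega$ occurs in $W^{1,2}$ exactly when $|\chi|=3$. This gives (D1). The same proposition shows that the characters in (D2) do not occur in $H^{1,2}(Y)$. This gives (D2).
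\end{proof}

\begin{theorem}\label{main}
Let $\PPP(w_0,\dots,w_4)$ be well-formed, let $d\in\Nat^+$ be divisible by every $w_i$, and put $a_i=d/w_i$. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item every quasismooth hypersurface of degree $d$ is rational;
\item the Fermat hypersurface $X$ of degree $d$ is ruled;
\item the ruled hypersurfaces are Zariski dense among those of degree $d$;
\item a resolution of $X$ satisfies {\rm(CG)};
\item $\Gamma(a)$ is disconnected, or at least two of the $a_i$ equal $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (a) implies (b) and (c), and (b) implies (d) by \ref{CGfacts}(b).

Assume (c). The nonzero $f$ for which the pullback $Y_f\subset\widetilde\PPP$ of $X_f$ is smooth form an open set containing the Fermat polynomial. Over this set the $Y_f$ form a smooth projective family. Each $Y_f$ is connected with $b_1=0$, and is birational to $X_f$. By \ref{CGfacts}(b), a dense set of fibres satisfies (CG). By \ref{CGfacts}(c), all fibres do. So (d) holds.

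If (d) held and (e) failed, then Theorem A would contradict Proposition \ref{givesDatum}. So (d) implies (e). Finally, (e) implies (a) by Proposition \ref{rational}.
\end{proof}

When (e) fails, Theorem \ref{main} covers the Fermat member and a dense open set of members. Our method does not reach every member, so we ask the following.

\begin{question}
If condition (e) fails, is every quasismooth hypersurface of degree $d$ irrational?
\end{question}

\section{The Rational Projective Pham-Brieskorn Threefolds}

We now answer Question \ref{mainQ}. The reduction to cotype $0$ is the one used in \cite{Chi23}; we include the short birational version that we need.

\begin{nothing}\label{reduction}
For an arbitrary $a\in(\Nat^+)^5$, put
$$
\bar a_i=\gcd\big(a_i,\lcm(a_j\mid j\ne i)\big)=\lcm(g_{ij}\mid j\ne i).
$$
Then $\gcd(\bar a_i,\bar a_j)=g_{ij}$. So $\bar a$ has cotype $0$ and $\Gamma(\bar a)=\Gamma(a)$. Moreover $\bar a=a$ if $a$ has cotype $0$. Write $y_i=X_i^{a_i}$. The Laurent monomials of degree $0$ are the products $\prod y_i^{m_i}$ with $m_i\in\frac1{a_i}\Integ$ and $\sum m_i=0$. The last equation forces $m_i\in\frac1{\bar a_i}\Integ$. So $a$ and $\bar a$ define the same hypersurface $\sum y_i=0$ in the same torus, and $\Proj B_a$ is birational to $\Proj B_{\bar a}$.
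\end{nothing}

\begin{theorem}\label{PBTHM}
Let $a\in(\Nat^+)^5$. Then $\Proj B_a$ is rational if and only if $\Gamma(a)$ is disconnected or at least two of the $\bar a_i$ equal $2$. Otherwise it is not ruled.
\end{theorem}

\begin{proof}
By \ref{reduction} we may assume that $a$ has cotype $0$. Let $d=\lcm(a_0,\dots,a_4)$ and $w_i=d/a_i$. Any four of the $a_i$ have least common multiple $d$, so $\PPP(w_0,\dots,w_4)$ is well-formed. Apply Theorem \ref{main}.
\end{proof}

\begin{example}
A threefold in the list of \cite[Section 12]{Chi26} is rational exactly when its graph is disconnected. For instance, $\Proj B_{2,3,3,4,4}$ is rational, whereas $\Proj B_{2,3,4,4,6}$ and $\Proj B_{2,3,5,7,210}$ are not. The tuple $(3,4,6,9,10)$ has a connected graph and no entry equal to $2$. However, it reduces to $(3,2,6,3,2)$, so it defines a rational threefold.
\end{example}

\begin{corollary}\label{milnor}
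Let $b_1,\dots,b_4\ge2$. The affine threefold $x_1^{b_1}+x_2^{b_2}+x_3^{b_3}+x_4^{b_4}=1$ is rational if and only if at least two of the $b_i$ equal $2$. Otherwise it is not ruled.
\end{corollary}

\begin{proof}
Let $b_0=\lcm(b_1,\dots,b_4)$. The threefold is isomorphic to the open set $X_0\ne0$ of $\Proj B_{b_0,\dots,b_4}$. This tuple has cotype $0$ and a connected graph, and $b_0=2$ only if all the $b_i$ equal $2$. Apply Theorem \ref{PBTHM}.
\end{proof}

\begin{example}\label{ample}
Let $m,n\ge2$ be coprime and let $X=\Proj B_{2,2m,2m,2n,2n}$. The functions $s=X_2/X_1$, $t=X_4/X_3$, $u=X_0/X_3^n$ and $v=X_1^m/X_3^n$ are coordinates on the torus. So $X$ is birational to the conic bundle
$$
u^2+(1+s^{2m})v^2+(1+t^{2n})=0
$$
over the $(s,t)$-plane, and is rationally connected \cite{GHS}. It is irrational by Theorem \ref{PBTHM}. By adjunction, $K_X$ is ample as soon as $\frac1m+\frac1n<\frac12$. These examples complement the rational hypersurfaces with ample canonical divisor in \cite{Chi23}.
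\end{example}

\begin{remark}
The affine fourfold $\Spec B_a$ is birational to $\Proj B_a\times\PPP^1$, so it is rational whenever $\Proj B_a$ is. For four exponents the converse follows from Castelnuovo's theorem. We do not prove the converse for five exponents. The case $a=(3,3,3,3,3)$ is contained in \cite{GX}.
\end{remark}

\section{Proof of Theorem A}\label{Sec:proofA}

Throughout this section $a$ satisfies the hypotheses of Theorem A, and subsets of $I$ are viewed as induced subgraphs of $\Gamma(a)$.

\begin{nothing}\label{heavy}
Call an edge $\{i,j\}$ \emph{heavy} if $g_{ij}\ge3$. We have $a_i=\lcm(g_{ij}\mid j\ne i)$, and $a_i>1$ because $\Gamma(a)$ is connected. So a vertex $i$ lying on no heavy edge has $a_i=2$, and there is at most one such vertex.
\end{nothing}

\begin{lemma}\label{existence}
If $J\subseteq I$ is connected and contains a heavy edge, then $\Omega_J\ne\emptyset$. In particular $\Omega\ne\emptyset$.
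\end{lemma}

\begin{proof}
Order $J$ as $v_1,\dots,v_m$, so that $\{v_1,v_2\}$ is heavy and each later vertex is adjacent to an earlier one. Start from $0\in M$ and run through $t=m,m-1,\dots,3$. If the coordinate at $v_t$ is zero, add a nonzero element of $M_{v_sv_t}$ for some $s<t$. Afterwards the coordinates at $v_3,\dots,v_m$ are all nonzero. Finally add an element of $M_{v_1v_2}$ that makes the two remaining coordinates nonzero. At most two elements of this group fail to do so, and it has at least three.
\end{proof}

\begin{assumption}\label{assume}
From now on we assume that a curve datum exists, and we seek a contradiction. We use the notation of \ref{datum}, and put
$$
\sigma(\chi)=\{k\mid\ell_k(\chi)\ne0\}\quad\text{for }\chi\in D,\qquad A=\{\alpha\in N\mid h_k(\alpha)=0\text{ for all }k\}.
$$
\end{assumption}

\begin{nothing}\label{basic}
The following facts are immediate from the definition.
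\begin{enumerate}[\rm(a)]
\item If $\chi\in D$ and $m$ is odd, then $m\chi\in D$ and $\ell_k(m\chi)=m\ell_k(\chi)$. This is because $2\epsilon\in A$.
\item For $\chi\in D$ we have $\#\sigma(\chi)=\rho(\chi)+\rho(-\chi)$, and $\#\sigma(\chi)\ne1$. So $\#\sigma(\chi)=3$ if $\chi\in\Omega$, and $\#\sigma(\chi)\le2$ if the support of $\chi$ has even cardinality.
\item Let $\chi\in\Omega$ and $\alpha\in A$. Every $\ell_k$ takes the same value at $\chi$ and at $\chi+\alpha$. So the support of $\chi+\alpha$ does not have cardinality $4$, and if $\chi+\alpha\in\Omega$ then $|\chi+\alpha|=|\chi|$.
\end{enumerate}
\end{nothing}

Call a heavy edge $\{i,j\}$ \emph{good} if its complement $T=I\setminus\{i,j\}$ is connected and contains a heavy edge. In that case $\Omega_T\ne\emptyset$ by Lemma \ref{existence}.

\begin{lemma}\label{good}
Let $\{i,j\}$ be a good edge with complement $T$.
\begin{enumerate}[\rm(a)]
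\item If $\alpha\in M_{ij}$ and $2\alpha\ne0$, then $\alpha\notin A$.
\item We have $M_{ij}\subseteq N$ and $\Omega_T\subseteq D$.
\item The set $D\cap M_T$ contains an element outside $\Omega_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\Gamma(a)$ is connected, we may assume that $i$ has a neighbour in $T$.

(a) By Lemma \ref{existence} there is some $\chi\in\Omega_{T\cup\{i\}}$. One of $\chi\pm\alpha$ lies in $\Omega$. So $\alpha\notin A$ by \ref{basic}(c).

(b) Let $\alpha$ generate $M_{ij}$ and let $\eta\in\Omega_T$. Both $\eta+\alpha$ and $\eta+2\alpha$ lie in $\Omega\subseteq D$. Hence $\alpha\in N$ and $\eta\in D$.

(c) Suppose that $D\cap M_T=\Omega_T$. By \ref{basic}(a), this set then contains an element $\eta$ of $2$-power order. So $a_l$ is even for all $l\in T$. The three coordinates of $\eta$ in $T$ sum to zero, so they are not all equal to $\frac12$.

We claim that there are $l\in T$ and a nonzero $\beta\in M_{il}$ with $\beta_l+\eta_l\ne0$. If $a_i$ is odd, take any neighbour $l\in T$ of $i$ and any nonzero $\beta\in M_{il}$. If $a_i$ is even, take $l$ with $\eta_l\ne\frac12$ and take $\beta$ of order $2$. This proves the claim.

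Let $\theta$ be the element of order $2$ in $M_{T\setminus\{l\}}$. Then $\beta+\eta$ and $\beta+\theta$ both lie in $\Omega_{T\cup\{i\}}$ and have the same $i$-th coordinate. Adding one suitable element of $M_{ij}$ to both gives two elements of $\Omega$. Therefore $\theta-\eta\in N$, so $\theta\in D\cap M_T$. This is a contradiction, since $\theta\notin\Omega_T$.
\end{proof}

The next lemma is the main step. It is proved by averaging $\rho$ over the cosets of a cyclic subgroup.

\begin{lemma}\label{line}
Let $\{i,j\}$ be a good edge. Let $\alpha\in M_{ij}$ have order $n$, where $n$ is an odd prime or $n=4$. Then $2\alpha\in A$.
\end{lemma}

\begin{proof}
Let $T$ be the complement of $\{i,j\}$. By Lemma \ref{good}(b), $\alpha\in N$. Let $\theta\in D\cap M_T$ satisfy $|\theta|\le1$. We first check that
$$
\rho(\theta+t\alpha)\le1\qquad\text{for all }t\in\Integ .
$$
If $\theta\notin\Omega_T$, then every $\theta+t\alpha$ has support of even cardinality, and (D2) applies. If $\theta\in\Omega_T$, then (D2) applies to $\theta$. For $t\alpha\ne0$ we have $\theta+t\alpha\in\Omega$ and $|\theta+t\alpha|=2$, so $\rho(\theta+t\alpha)=1$ by (D1).

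If $y\in\Rat/\Integ$ has order $m$, then the average of $\fr{x+ty}$ over $t$ modulo $m$ is $\frac{m-1}{2m}+\frac{\fr{mx}}m$. Writing $n_k$ for the order of $h_k(\alpha)$, we obtain
\begin{equation}\label{average}
\sum_{k=1}^r\left(\frac{n_k-1}{2n_k}+\frac{\fr{n_k\ell_k(\theta)}}{n_k}\right)\le1\qquad\text{for all }\theta\in D\cap M_T\text{ with }|\theta|\le1 .
\end{equation}
For every $\theta\in M_T$, at least one of $|\theta|$ and $|-\theta|$ is at most $1$. In particular we can fix $\eta\in\Omega_T$ with $|\eta|=1$.

Suppose that $2\alpha\notin A$. Then some $n_k$ equals $n$. Since $\sum_kh_k(\alpha)=0$, at least two do, say $n_1=n_2=n$.

Assume that a third order, say $n_3$, exceeds $1$. Then $\sum_{k\le3}\frac{n_k-1}{2n_k}\ge1$, with equality only if $(n_1,n_2,n_3)$ is $(3,3,3)$ or $(4,4,2)$. By \eqref{average} for $\theta=\eta$, we are in one of these two cases, and all other terms of the sum vanish. Thus on $\eta+\Integ\alpha$ we have $\ell_k=0$ for $k>3$ and $n_k\ell_k=0$ for $k\le3$. At each of $\eta+\alpha$ and $\eta+2\alpha$ we have $\#\sigma=3$ and $\rho=1$. Since $\frac1{n_1}+\frac1{n_2}+\frac1{n_3}=1$, this forces $\ell_k=\frac1{n_k}$ for $k\le3$ at both points. That contradicts $h_1(\alpha)\ne0$.

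So $n_k=1$ for all $k\ge3$, and \eqref{average} becomes
\begin{equation}\label{average2}
\fr{n\ell_1(\theta)}+\fr{n\ell_2(\theta)}+n\sum_{k\ge3}\fr{\ell_k(\theta)}\le1 .
\end{equation}
Let $k\ge3$. By \eqref{average2} and \ref{basic}(a), every value of $\ell_k$ on $D\cap M_T$ has a representative in $[-\frac1n,\frac1n]$. By Lemma \ref{good}(c) there is some $\theta_0\in (D\cap M_T)\setminus\Omega_T$. Inequality \eqref{average2} applies to both $\theta_0$ and $-\theta_0$, so $\ell_k(\theta_0)=0$. Hence $\ell_k(D\cap M_T)=h_k(N\cap M_T)$ is a subgroup of $\Rat/\Integ$ represented in $[-\frac1n,\frac1n]$. Such a subgroup is zero, unless $n=3$ and it has order $3$.

Since $\#\sigma(\eta+\alpha)=3$, we have $\ell_k(\eta)\ne0$ for some $k\ge3$, say $k=3$. So $n=3$ and $\fr{\ell_3(\eta)}\ge\frac13$. Now \eqref{average2} gives $3\ell_1(\eta)=3\ell_2(\eta)=0$, and $\ell_k(\eta)=0$ for $k>3$. It follows that each of $\ell_1$ and $\ell_2$ vanishes at some point of $\{\eta,\eta+\alpha,\eta-\alpha\}$. But $\sigma(\eta\pm\alpha)=\{1,2,3\}$, so both vanish at $\eta$. Then $\sigma(\eta)=\{3\}$, contradicting \ref{basic}(b).
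\end{proof}

\begin{lemma}\label{leaves}
Write $I=\{c,u,v,i,j\}$. Let $\xi\in M_{cu}$ and $\zeta\in M_{cv}$ have distinct odd prime orders $p$ and $q$. Let $\chi\in M_{\{c,i,j\}}$ have order prime to $pq$, with $\chi_i\ne0$ and $\chi_j\ne0$. Then $\chi+\xi+\zeta\in\Omega$, $\chi\in D$ and $\sigma(\chi)=\emptyset$. In particular, the difference of two such elements $\chi$ lies in $A$.
\end{lemma}

\begin{proof}
The orders of $\chi$, $\xi$ and $\zeta$ are pairwise coprime, so no cancellation occurs in the coordinate $c$. Thus the four elements $\chi\pm\xi\pm\zeta$ lie in $\Omega$. This gives $\xi,\zeta\in N$ and $\chi\in D$. The orders of $\chi-\epsilon$, $\xi$ and $\zeta$ are also pairwise coprime, so
$$
\sigma(\chi)\subseteq\sigma(\chi+\xi)\cap\sigma(\chi+\zeta),\qquad \sigma(\chi+\xi+\zeta)=\sigma(\chi+\xi)\cup\sigma(\chi+\zeta).
$$
The elements $\chi+\xi$ and $\chi+\zeta$ have supports of cardinality $4$. So $\sigma(\chi+\xi)$ and $\sigma(\chi+\zeta)$ have at most two elements each, while their union has three. Hence $\#\sigma(\chi)\le1$, and $\sigma(\chi)=\emptyset$ by \ref{basic}(b).
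\end{proof}

\begin{lemma}\label{disjoint}
There exist two disjoint heavy edges.
\end{lemma}

\begin{proof}
Suppose not. By \ref{heavy} the heavy edges cover at least four vertices, so they form a star with a centre $c$ and three or four leaves. For distinct $k,l\ne c$ we have $g_{kl}\le2$. So each odd prime, and likewise the number $4$, divides at most one $a_k$ with $k\ne c$. In particular $g_{ck}$ has an odd prime factor for all leaves $k$ except possibly one.

Consider first the case where $c$ is adjacent to all other vertices. Choose two leaves $u,v$ and elements $\xi\in M_{cu}$, $\zeta\in M_{cv}$ of odd prime orders $p,q$. Let $j$ be a third leaf and let $i$ be the remaining vertex. Then $p\ne q$, and $pq$ is prime to $a_ia_j$. Let $\alpha$ generate $M_{cj}$ and let $\beta$ generate $M_{ci}$. Lemma \ref{leaves} applies to $\beta+\alpha$ and to $\beta+2\alpha$, so $\alpha\in A$. But $\beta+\alpha+\xi+\zeta$ lies in $\Omega$, while the support of $\beta+\xi+\zeta$ has cardinality $4$. This contradicts \ref{basic}(c).

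Next, suppose that some vertex $i$ is not adjacent to $c$. Then $a_i=2$, the exponent $a_c$ is odd, and the other three vertices are leaves. Name them $j,u,v$, where $j$ is adjacent to $i$. Choose prime factors $n,p,q$ of $g_{cj},g_{cu},g_{cv}$ respectively. They are odd and distinct. Put $s=\frac{n-1}{2n}$, so that $s\in\frac1n\Integ$ and $\frac13\le s<\frac12$. Let $\alpha\in M_{cj}$ be the element with $\alpha_j=s$, and let $\beta\in M_{ij}$ have order $2$. Choose $\xi\in M_{cu}$ and $\zeta\in M_{cv}$ of orders $p$ and $q$ with $\xi_c+\zeta_c=\frac1{pq}$. Lemma \ref{leaves} applies to $\beta$ and to $\beta+\alpha$. So $\alpha\in A$, and both $\chi=\beta+\xi+\zeta$ and $\chi+\alpha$ lie in $\Omega$. These two elements differ only in the coordinates $j$ and $c$, where their fractional parts are
$$
\Big(\frac12,\ \frac1{pq}\Big)\qquad\text{and}\qquad\Big(\frac12+s,\ 1+\frac1{pq}-s\Big).
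$$
Hence $|\chi+\alpha|=|\chi|+1$, which again contradicts \ref{basic}(c).
\end{proof}

\begin{nothing}
\textbf{End of the proof of Theorem A.}
Take two disjoint heavy edges. The fifth vertex has a neighbour on one of them, so the other one is good. Thus a good edge exists. Moreover,
\begin{equation}\label{power2}
\text{$g_{ij}$ is a power of $2$ for every good edge $\{i,j\}$.}
\end{equation}
Indeed, an element of $M_{ij}$ of odd prime order would lie in $A$ by Lemma \ref{line}, contrary to Lemma \ref{good}(a).

Fix a good edge $\{i,j\}$ with complement $T$, and let $\alpha\in M_{ij}$ have order $4$. Then $2\alpha\in A$ by Lemma \ref{line}, and $\alpha\notin A$ by Lemma \ref{good}(a).

We claim that no heavy edge joins $\{i,j\}$ to $T$. Suppose, say, that $\{i,l\}$ is heavy with $l\in T$. Let $\beta$ generate $M_{il}$ and let $\eta\in\Omega_T$. One of $\eta\pm\beta$ lies in $\Omega_{T\cup\{i\}}$, and its $i$-th coordinate is not $\frac12$. Adding $2\alpha$ to it gives an element of $\Omega$. This contradicts \ref{basic}(c) and proves the claim.

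Since $4$ divides $a_i$, the claim shows that $4$ divides no $a_l$ with $l\in T$. So $g_{kl}$ has an odd prime factor for every heavy edge $\{k,l\}\subset T$, and by \eqref{power2} such an edge is not good. Its complement contains the heavy edge $\{i,j\}$, so this complement is disconnected. Therefore
\begin{equation}\label{opposite}
\text{the vertex of $T$ outside a heavy edge of $T$ has odd exponent.}
\end{equation}

Some edge joins $\{i,j\}$ to a vertex $c\in T$. It is not heavy, so $a_c$ is even. Write $T=\{c,u,v\}$. By \eqref{opposite}, we have $g_{uv}\le2$. As $T$ contains a heavy edge, we may assume that $\{c,u\}$ is heavy. Then $a_v$ is odd by \eqref{opposite}, so $g_{uv}=1$. Since $T$ is connected, $g_{cv}>1$. Thus $g_{cu}$ and $g_{cv}$ have odd prime factors $p$ and $q$, and these are distinct because $g_{uv}=1$. Lemma \ref{leaves} now applies to $\alpha$ and to $2\alpha$, and gives $\alpha\in A$. This contradiction shows that Assumption \ref{assume} is false. Together with Lemma \ref{existence}, it proves Theorem A. \hfill$\square$
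\end{nothing}

\end{document}
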